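\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\RR{\overline{{\mathbb R}^n}}
\def\W{\mathcal W}
\def\card{\operatorname{card}}
\def\osc{\operatornamewithlimits{osc}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\title{Entropy of non-uniformly quasiregular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the topological entropy of a quasiregular self-map $f$ of a
closed manifold lies between $\log\deg(f)-\log K_I(f)$ and
$\log\deg(f)+\log K_O(f)$. For quasiconformal maps, for maps of
surfaces, and for all invariant measures that do not charge the branch set,
we obtain a sharp form of Gromov's entropy inequality. When
$\deg(f)>K_I(f)$, we extend the theorem of Lyubich and Ma\~n\'e on the measure
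of maximal entropy. In dimension at least three, however, the entropy
of such a map can be smaller than $\log\deg(f)$.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{intro}
A rational function of degree $d\geq 2$ has topological entropy $\log d$.
It has exactly one measure of maximal entropy, and this measure lives on the
Julia set. These results are due to Gromov~\cite{Gromov}, Misiurewicz and
Przytycki~\cite{MP}, Lyubich~\cite{Lyubich} and Ma\~n\'e~\cite{Mane}.
We study what becomes of them for quasiregular maps when nothing is assumed
about the dilatation of the iterates.

Throughout, $M$ is a closed, connected, oriented Riemannian manifold of
dimension $n\geq 2$, for instance the sphere $\RR$. For a quasiregular map
$f:M\to M$ we write $K_I(f)$ and $K_O(f)$ for the inner and outer dilatation,
$K(f)$ for the larger of the two, $i(x,f)$ for the local index and $B_f$ for
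the branch set; see section~\ref{prelim}. The topological entropy is denoted by
$h(f)$ and the entropy of an invariant measure $\nu$ by $h_\nu(f)$.
Invariant measures are always Borel probability measures.

In 1977 Gromov~\cite[(5.0)]{Gromov} gave the inequality
\begin{equation}\label{gromov}
h(f)\leq \log\deg(f)+n\log K_O(f).
\end{equation}
A detailed proof is due to Kangasniemi, Okuyama, Pankka and
Sahlsten~\cite{KOPS}. They also proved that $h(f)=\log\deg(f)$ if $f$ is
\emph{uniformly quasiregular}, meaning that $K(f^k)$ is bounded, and $M$ is not
a rational cohomology sphere. We know of no general lower bound beyond the
uniformly quasiregular case. The bound $h(f)\geq\log\deg(f)$ of~\cite{MP}
requires a continuous derivative.

An iteration theory for maps which are not uniformly quasiregular was developed
by Sun and Yang~\cite{SunYang} for $n=2$ and by Bergweiler~\cite{Bergweiler} for
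all~$n$; see also~\cite{BN}. In~\cite{Bergweiler} the \emph{Julia set} $J(f)$
consists of the points $x$ such that the complement of
$O^+(U):=\bigcup_{k\geq1}f^k(U)$ has capacity zero for each open neighborhood
$U$ of~$x$. We use the same definition on~$M$. Bergweiler showed for $M=\RR$
that $J(f)\neq\emptyset$ if
\begin{equation}\label{hyp}
\deg(f)>K_I(f).
\end{equation}
It turns out that~\eqref{hyp} is also the threshold for the entropy,
both for lower and for upper bounds.

\begin{theorem}\label{thm1}
Every non-constant quasiregular map $f:M\to M$ satisfies
\[
\log\deg(f)-\log K_I(f)\leq h(f)\leq\log\deg(f)+\log K_O(f).
\]
\end{theorem}

In particular, \eqref{hyp} forces positive entropy. The strict inequality is
needed. Indeed, let $V_q$ be the winding map
$(r,\varphi,z)\mapsto(r,q\varphi,z)$ of $\RR$. Then $f=2V_q$ satisfies
$\deg(f)=K_I(f)=q$ and $h(f)=0$; for $n=2$ this is the example of Shub and
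Sullivan~\cite{SS}. Since $h(f^k)=k\,h(f)$, one may replace the dilatations in
Theorem~\ref{thm1} by their exponential growth rates along the iterates.

To state the sharp upper bound, put
\[
\Lambda(f):=
\begin{cases}
\log\deg(f) &\text{if } \deg(f)\geq K_I(f),\\[2mm]
\dfrac{\log K_I(f)\cdot\log\big(\deg(f)K_O(f)\big)}{\log\big(K_I(f)K_O(f)\big)}
&\text{if } \deg(f)<K_I(f).
\end{cases}
\]

\begin{theorem}\label{thm2}
Let $f:M\to M$ be quasiregular and non-constant. Then $h_\nu(f)\leq\Lambda(f)$
for every invariant measure $\nu$ with $\nu(B_f)=0$.
If $n=2$ or $B_f=\emptyset$, then $h(f)\leq\Lambda(f)$.
\end{theorem}

\begin{cor}\label{cor1}
If $f:M\to M$ is quasiconformal and $K(f)>1$, then
\[
h(f)\leq\frac{\log K_I(f)\cdot\log K_O(f)}{\log K_I(f)+\log K_O(f)}
\leq\frac12\log K(f).
\]
\end{cor}

To see that equality can occur, take $d,q\in\N$ and consider the
endomorphism of the square torus given by
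$\left(\begin{smallmatrix}1&q\\q&q^2+d\end{smallmatrix}\right)$.
Its eigenvalues satisfy $\lambda_1>1>\lambda_2>0$. Thus $\deg(f)=d$,
$K(f)=\lambda_1^2/d>d$ and $h(f)=\log\lambda_1=\Lambda(f)$.
The quotient by $\pm1$ is an example on the $2$-sphere, and products of copies
of $f$ are examples in every even dimension. In dimension $3$ the companion
matrix of $x^3-x-1$, with real root $\theta$, has $K_O=\theta^3$,
$K_I=\theta^{3/2}$ and $h=\log\theta=\Lambda$ in a suitable flat metric.

For smooth maps, upper bounds of this kind come from comparing entropy with
volume growth~\cite{Newhouse}. That theory is not available here, since a
quasiregular map need not be Lipschitz continuous, and need not be
differentiable on the support of a given invariant measure.

Our analog of the theorem of Lyubich and Ma\~n\'e is the following.

\begin{theorem}\label{thm3}
Let $f:M\to M$ be quasiregular with $\deg(f)>K_I(f)$. Then $f$ has a mixing
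invariant measure $\mu$ which has no atoms, is supported in $J(f)$ and satisfies
\begin{equation}\label{hmu}
h_\mu(f)\geq\log\deg(f)-\int_M\log i(x,f)\,d\mu(x)
\geq\log\frac{\deg(f)}{K_I(f)}.
\end{equation}
Every invariant measure $\nu\neq\mu$ with $\nu(B_f)=0$ satisfies
$h_\nu(f)<\log\deg(f)$.
\end{theorem}

For uniformly quasiregular maps, $\mu$ is the equilibrium measure of Okuyama
and Pankka~\cite{OP} and the first inequality in~\eqref{hmu}
is in~\cite{KOPS}. A non-Archimedean counterpart appears in~\cite{FRL}.
Since $B_f$ is finite for $n=2$, Theorems~\ref{thm2} and~\ref{thm3} settle the
entropy problem for the maps of Sun and Yang.

\begin{cor}\label{cor2}
If $n=2$ and $\deg(f)>K(f)$, then $h(f)=\log\deg(f)$ and $\mu$ is the
only measure of maximal entropy.
\end{cor}

Uniqueness fails for $\deg(f)=K(f)$, as the planar map $V_q$ has a measure of
maximal entropy on each circle around~$0$. In higher dimensions
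Theorem~\ref{thm3} yields the conclusion of Corollary~\ref{cor2} for the
dynamics on $J(f)$, provided $J(f)\cap B_f=\emptyset$. Some hypothesis of this kind is
necessary. In fact, the lower bound in Theorem~\ref{thm1} is optimal up to an
additive constant even among maps satisfying~\eqref{hyp}.

\begin{theorem}\label{thm4}
For $n\geq3$ there is a constant $K_0$ such that for all $p,q\in\N$ there is
a quasiregular map $f:\RR\to\RR$ with
\[
\deg(f)=2^pq,\qquad K_I(f)\leq K_0q\qquad\text{and}\qquad h(f)=p\log2.
\]
\end{theorem}

We have not been able to decide whether $h(f)\leq\Lambda(f)$ holds for every
branched map when $n\geq3$.

Section~\ref{prelim} collects the facts that we use.
The main new tool is a lower bound for the energy of a Bowen ball which,
unlike the density estimate behind~\eqref{gromov}, does not
deteriorate with the dilatation of the iterates. It is stated in
section~\ref{energy} and proved in section~\ref{proofenergy}.
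The measure $\mu$ is constructed in section~\ref{measure}.
Sections~\ref{proofs} and~\ref{example} contain the proofs of the theorems
above. In section~\ref{question} we answer the remaining question for maps of
bounded length distortion.

\section{Quasiregular maps, Sobolev functions and entropy}\label{prelim}
Let $\rho$ be the distance and $m$ the volume on~$M$, scaled so that $m(M)=1$.
Open balls and spheres are denoted by $B(x,r)$ and $S(x,r)$. We fix a positive
number $r_1$ smaller than the injectivity radius.

For a linear map $A$ let $|A|$ and $\ell(A)$ be the largest and the smallest
singular value. A continuous map $f:M\to M$ of Sobolev class $W^{1,n}$ is
\emph{quasiregular} if its Jacobian $J_f$ satisfies
\[
|Df|^n\leq K_OJ_f\quad\text{and}\quad J_f\leq K_I\,\ell(Df)^n
\quad\text{a.e.}
\]
for some $K_O,K_I\geq1$. The best constants are $K_O(f)$ and $K_I(f)$.
Both are submultiplicative under composition.
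Except in section~\ref{example}, $f$ is from now on a fixed non-constant
quasiregular map, and we abbreviate $d=\deg(f)$, $K_I=K_I(f)$ and $K_O=K_O(f)$.

The following facts are in~\cite[Chapters I and II]{Rickman}.
The map $f$ is open and discrete. It is differentiable with $J_f>0$ almost
everywhere, and images and preimages of null sets are null sets.
The \emph{local index} $i(x,f)$ is the local degree of $f$ at~$x$.
The \emph{branch set} $B_f=\{x:i(x,f)\geq2\}$ is a closed null set, and it is
finite if $n=2$. For a function $v$ and a set $E$ put
\[
f_*v(y):=\sum_{x\in f^{-1}(y)}i(x,f)v(x)
\quad\text{and}\quad
n(E,y,f):=\sum_{x\in f^{-1}(y)\cap E}i(x,f).
\]
Then $f_*1=d$, $(f^k)_*=(f_*)^k$ and
\begin{equation}\label{change}
\int_Mf_*v\,dm=\int_MvJ_f\,dm
\end{equation}
for Borel functions $v$ which are bounded or non-negative.
A path starting at $f(x)$ has $i(x,f)$ lifts starting at~$x$, of which at most
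$i(z,f)$ pass through a point $z$ at the same time
\cite[Section~II.3]{Rickman}.

Let $\W$ be the space of continuous real functions of class $W^{1,n}$ on~$M$,
and let $\|\cdot\|_n$ be the norm of $L^n(m)$. A compact set has
\emph{capacity zero} if there are functions in $\W$ of arbitrarily small
Sobolev norm which are at least $1$ on it. Points have capacity zero, and sets
of positive volume do not. We use two standard inequalities, with constants
depending only on~$M$. If $0<r<R\leq r_1$, and if $v\in\W$ is at least $1$ on
$B(y,r)$ and vanishes outside $B(y,R)$, then
\begin{equation}\label{ring}
\|\nabla v\|_n^n\geq c\left(\log\frac Rr\right)^{1-n}.
\end{equation}
By the Sobolev embedding on spheres, every $v\in\W$ satisfies
\begin{equation}\label{oscill}
\Big(\osc_{S(y,t)}v\Big)^n\leq C\,t\int_{S(y,t)}|\nabla v|^n
\quad\text{for almost all } t\in(0,r_1).
\end{equation}

\begin{lemma}\label{push}
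If $v\in\W$, then $f_*v\in\W$ and
$\|\nabla f_*v\|_n^n\leq d^{\,n-1}K_I\|\nabla v\|_n^n$.
\end{lemma}
\begin{proof}
For smooth $v$ we have $f_*v\in\W$ by~\cite[Chapter~14]{HKM}. Outside $f(B_f)$
there are locally $d$ quasiconformal branches of $f^{-1}$. Hence
\[
|\nabla f_*v|^n\leq
d^{\,n-1}f_*\!\left(\frac{|\nabla v|^n}{\ell(Df)^n}\right)
\leq d^{\,n-1}K_I\,f_*\!\left(\frac{|\nabla v|^n}{J_f}\right)
\quad\text{a.e.},
\]
and we apply~\eqref{change}. The general case follows by approximating $v$
uniformly and in $W^{1,n}$.
\end{proof}

We also need Bergweiler's uniform version of Martio's local distortion
estimate~\cite[Corollary~10.1]{Bergweiler}. It is stated there for compact
subsets of Euclidean domains, with $K=K_I$. It carries over to $M$ by means of
finitely many charts with bi-Lipschitz constant close to~$1$.

\begin{lemma}\label{holder}
Let $K>K_I$ and $\alpha(x):=(i(x,f)/K)^{1/(n-1)}$. There are $C\geq1$ and
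$r_0>0$ such that $\rho(f(x),f(z))\leq C\rho(x,z)^{\alpha(x)}$ whenever
$\rho(x,z)\leq r_0$.
\end{lemma}

The \emph{Bowen metric} and the \emph{Bowen balls} are defined by
\[
\rho_k(x,z):=\max_{0\leq j\leq k}\rho(f^j(x),f^j(z)),
\qquad D_k(x,\eps):=\{z:\rho_k(x,z)<\eps\}.
\]
The entropy $h(f)$ is the limit, as $\eps\to0$, of the exponential growth rate
in $k$ of the maximal cardinality of a set which is $\eps$-separated
for~$\rho_k$. It is also the supremum of $h_\nu(f)$ over all ergodic~$\nu$, and
the entropy of an invariant measure is the average of the entropies of its
ergodic components~\cite[Chapters~7 and~8]{Walters}. The next result is due
to Brin and Katok~\cite{BK}.

\begin{lemma}\label{bk}
If $\nu$ is ergodic and has finite entropy, then
\[
\lim_{\eps\to0}\,\liminf_{k\to\infty}\,-\frac1k\log\nu(D_k(x,\eps))=h_\nu(f)
\quad\text{for $\nu$-almost all } x.
\]
\end{lemma}

\section{The energy of a Bowen ball}\label{energy}
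Gromov~\cite{Gromov} counts disjoint Bowen balls by means of the volume of the
graph of $(f,\dots,f^k)$. We replace the volume by the conformally invariant
energy of this graph, regarded as a multivalued function of the coordinate
$f^s(x)$. The time $s$ will be optimized later. For $0\leq s\leq k$ put
\[
w_{k,s}(x):=J_{f^s}(x)\max_{0\leq j\leq k}\left|Df^j(x)\,Df^s(x)^{-1}\right|^n.
\]
The linear map in this formula is the inverse of $Df^{s-j}(f^j(x))$ if
$j\leq s$, and it equals $Df^{j-s}(f^s(x))$ if $j\geq s$. Therefore
\begin{equation}\label{wbound}
w_{k,s}\leq\sum_{j=0}^sK_I^{s-j}J_{f^j}+\sum_{j=s+1}^kK_O^{j-s}J_{f^j}
\quad\text{a.e.}
\end{equation}
Since $\int J_{f^j}\,dm=d^j$, it follows that
\begin{equation}\label{wint}
\int_Mw_{k,s}\,dm\leq(k+1)\max\left\{K_I^s,\;K_O^{k-s}d^k\right\}.
\end{equation}

Fix $\eps_0\in(0,r_1]$ such that $\rho(x,z)\leq\eps_0$ implies
$\rho(f(x),f(z))\leq r_1$.

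\begin{theorem}\label{key}
There is a constant $c>0$, depending only on~$M$, with the following property.
Let $0\leq s\leq k$, $0<\eps\leq\eps_0$, $a\in M$ and $D=D_k(a,\eps)$. If
$N\in\N$ and $n(D,y,f^s)\leq N$ for all $y\in M$, then
\[
\int_Dw_{k,s}\,dm\geq c\,\eps^nN^{1-2n}.
\]
\end{theorem}

To estimate $N$, put $I_\eps(x):=\max_yn(B(x,\eps),y,f)$. This function is lower
semicontinuous and takes values between $1$ and~$d$. For each $x$ it equals
$i(x,f)$ when $\eps$ is small. Taking preimages one step at a time, we find that
\begin{equation}\label{mult}
n(D_k(x,\eps),y,f^s)\leq\prod_{j=0}^{s-1}I_\eps(f^j(x))
\quad\text{for } 0\leq s\leq k.
\end{equation}

\section{Proof of Theorem~\ref{key}}\label{proofenergy}
The openness of $f$ yields a maximum principle for the Bowen metric.

\begin{lemma}\label{maxpr}
Let $\Omega\subset B(b,r_1)$ be open and $\tau\leq\eps_0$. If
$\rho_k(b,\cdot)\leq\tau$ on $\partial\Omega$, then $\rho_k(b,\cdot)\leq\tau$
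on~$\Omega$.
\end{lemma}
\begin{proof}
Put $u_j(x):=\rho(f^j(b),f^j(x))$. Suppose that $j\leq k$ and $u_j\leq r_1$
on~$\Omega$, as is the case for $j=0$. Since $f^j$ is open and $r_1$ is less
than the injectivity radius, $u_j$ has no local maximum in~$\Omega$. Hence
$u_j\leq\tau$ on~$\Omega$, and so $u_{j+1}\leq r_1$ on $\Omega$ by the choice
of~$\eps_0$. The lemma follows by induction.
\end{proof}

Put $g:=f^s$, $y_0:=g(a)$ and $R(x):=\rho(y_0,g(x))$. The next lemma says that
if both sides of a level set of $R$ are large in the Bowen metric near some
point, then so is the level set.

\begin{lemma}\label{level}
Let $t>0$, $\tau\leq\eps_0$ and $\rho_k(b,x_1)<\tau$. Suppose that the set
$E:=\{x:\rho_k(b,x)\leq\tau\}$ can be left from $x_1$ along a path on which
$R\leq t$, and also along a path on which $R\geq t$. Then there is a point $x$
with $\rho_k(b,x)=\tau$ and $R(x)=t$.
\end{lemma}
\begin{proof}
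Suppose that $R\neq t$ on the compact set $Z:=\{x:\rho_k(b,x)=\tau\}$.
For small $\eta>0$ the compact set
$\Sigma:=\{x\in E:t\leq R(x)\leq t+\eta\}$ is then disjoint from~$Z$. Thus there
is $\tau'<\tau$ with $\rho_k(b,\cdot)\leq\tau'$ on~$\Sigma$.

Let $\chi:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,t]$ and equal to
$1$ on $[t+\eta,\infty)$. Put $\psi:=\chi\circ R$. The function $H$ which equals
$e^{2\pi i\psi}$ on $E$ and $1$ outside $E$ is continuous, and $H=1$
outside~$\Sigma$. Now $\Sigma\subset B(b,\tau)$, and the closure of this ball
is simply connected and has connected boundary. Hence $H=e^{2\pi i\Psi}$ for a
continuous function $\Psi:M\to\R$ which vanishes outside $B(b,\tau)$.
As $\Psi$ is locally constant outside~$\Sigma$, the boundary of
$\Omega:=\{\Psi\neq0\}$ lies in~$\Sigma$. By Lemma~\ref{maxpr} we have
$\rho_k(b,\cdot)\leq\tau'$ on~$\Omega$, and so $\Psi=0$ on~$Z$.

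On $E$ the continuous function $\Psi-\psi$ has integer values. Consequently
$\psi$ has the same value at any two points of $Z$ which can be joined in~$E$.
Follow the two given paths until they first meet~$Z$. The points so obtained
are joined in $E$ through~$x_1$. But $\psi=0$ at the first one and $\psi=1$ at
the second one, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Put
\[
G(y):=\sum_{x\in g^{-1}(y)\cap D}\ \max_{0\leq j\leq k}
\left|Df^j(x)\,Dg(x)^{-1}\right|^n,
\]
so that $\int_MG\,dm=\int_Dw_{k,s}\,dm$ by~\eqref{change}. Suppose that
$\phi\in\W$ vanishes outside $D$ and is locally $L$-Lipschitz with respect to
$\rho_k$ on the set where $\phi\neq0$. Then $g_*\phi\in\W$ by Lemma~\ref{push},
and
\begin{equation}\label{grad}
|\nabla g_*\phi|^n\leq L^nN^{n-1}G\quad\text{a.e.}
\end{equation}
Indeed, outside $g(B_g)$ the function $g_*\phi$ is locally the sum of the
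functions $\phi\circ\zeta$, where $\zeta$ runs through the branches of $g^{-1}$.
Almost everywhere, the gradient of $\phi\circ\zeta$ vanishes where
$\zeta\notin D$ and has length at most $L\max_j|D(f^j\circ\zeta)|$ elsewhere.
At most $N$ branches take a value in $D$ at a given point, so~\eqref{grad}
follows from H\"older's inequality.

Let $U(t)$ be the component of $g^{-1}(B(y_0,t))$ containing~$a$. Then
$g(U(t))=B(y_0,t)$. Let $r$ be the supremum of all $t$ with
$U(t)\subset D_k(a,\eps/4)$. We have $r>0$ since $g$ is discrete, and
$r\leq\eps/4$ since $s\leq k$. Moreover, $U(r)\subset D_k(a,\eps/4)$.
Let $V$ be the component of $D_k(a,\eps/2)$ containing~$a$. We distinguish two
cases.

\emph{Case 1: $g(V)\subset B(y_0,2r)$.}
Put $\phi:=\min\{1,2-4\rho_k(a,\cdot)/\eps\}$ on $V$ and $\phi:=0$ elsewhere.
Then $\phi\in\W$ and $\phi=1$ on $U(r)$. Hence $g_*\phi\geq1$ on $B(y_0,r)$,
while $g_*\phi=0$ outside $B(y_0,2r)$. Now~\eqref{ring} and~\eqref{grad} give
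$\int G\,dm\geq c\,\eps^nN^{1-n}$, which is more than we need.

\emph{Case 2: $g(V)\not\subset B(y_0,2r)$.}
Put $\delta:=\eps/10$ and $\gamma:=\delta/(4N+4)$. Divide $[\delta/2,\delta]$
into $N+1$ intervals of length $2\gamma$, with midpoints $\tau_0,\dots,\tau_N$.
Fix a countable dense subset $Q$ of $D_k(a,\eps/2)$. For $b\in Q$ and
$0\leq l\leq N$ put
\[
\phi_{b,l}(x):=\max\left\{0,\,1-\frac{|\rho_k(b,x)-\tau_l|}{\gamma}\right\}.
\]
These functions belong to $\W$, vanish outside $D$ and satisfy~\eqref{grad}
with $L=1/\gamma$. We claim that for each $t\in(r,2r)$ there are $b$ and $l$ with
\begin{equation}\label{claim}
\osc_{S(y_0,t)}g_*\phi_{b,l}\geq1.
\end{equation}

By the assumption of this case there is a path in $V$, on which $R\leq t$, from
$a$ to a point $x_1$ with $R(x_1)=t$. Put $y_1:=g(x_1)$ and choose $b\in Q$ with
$\rho_k(b,x_1)<\delta/2$. The $N+1$ sets $\{\phi_{b,l}>0\}$ are disjoint subsets
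of~$D$, and $y_1$ has at most $N$ preimages in~$D$. Hence
$g_*\phi_{b,l}(y_1)=0$ for some~$l$.

We apply Lemma~\ref{level} with $\tau=\tau_l$. The set $E$ there has
$\rho_k$-diameter at most $2\delta<\eps/4$. Since $t>r$, the domain $U(t)$
contains $a$ and a point at $\rho_k$-distance at least $\eps/4$ from~$a$. One of
these two points lies outside~$E$, and both can be reached from $x_1$ along paths
on which $R\leq t$. Next, extend the radial geodesic from $y_0$ to $y_1$ by a
segment of length $3\delta$; note that $t+3\delta<r_1$. A lift of this segment
starting at $x_1$ satisfies $R\geq t$, and it leaves $E$ because its endpoints
have $\rho_k$-distance at least~$3\delta$. Lemma~\ref{level} thus provides a point
$x$ with $g(x)\in S(y_0,t)$ and $\phi_{b,l}(x)=1$. This proves~\eqref{claim}.

Only countably many functions $\phi_{b,l}$ occur. So~\eqref{claim},
\eqref{oscill} and~\eqref{grad} yield
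\[
\frac1t\leq C\gamma^{-n}N^{n-1}\int_{S(y_0,t)}G
\quad\text{for almost all } t\in(r,2r).
\]
Integrating over $t$ and using $\gamma\geq\eps/(80N)$ we obtain the theorem.
\end{proof}

\section{An invariant measure on the Julia set}\label{measure}
In this section we assume that $d>K_I$. Put $T:=f_*/d$ and
$\kappa:=(K_I/d)^{1/n}<1$. Lemma~\ref{push} says that
\begin{equation}\label{contr}
\|\nabla Tv\|_n\leq\kappa\|\nabla v\|_n\quad\text{for } v\in\W.
\end{equation}
The construction of an equilibrium measure from such a contraction is
modelled on the work of Dinh and Sibony~\cite{DS} in complex dynamics.

\begin{lemma}\label{mu}
There is a probability measure $\mu$ with $\int Tv\,d\mu=\int v\,d\mu$ for all
continuous~$v$. For $v\in\W$ and $a:=\int v\,d\mu$ it satisfies
\begin{equation}\label{poinc}
\|v-a\|_n+\int_M|v-a|\,d\mu\leq C\|\nabla v\|_n,
\end{equation}
with $C$ independent of~$v$.
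It is invariant and mixing, has no atoms and is supported in $J(f)$.
\end{lemma}
\begin{proof}
We have $J_f\in L^p(m)$ for some $p>1$; see~\cite{BI}. For $v\in\W$ put
$\bar v:=\int v\,dm$. By~\eqref{change} and the inequalities of H\"older and
Sobolev--Poincar\'e,
\[
\left|\int_MTv\,dm-\bar v\right|=\frac1d\left|\int_M(v-\bar v)J_f\,dm\right|
\leq C\|\nabla v\|_n.
\]
Apply this to $T^kv$ and use~\eqref{contr}. It follows that $\int T^kv\,dm$
converges, and that the limit differs from $\bar v$ by at most
$C\|\nabla v\|_n/(1-\kappa)$. The limit is a positive, $T$-invariant functional on
a dense space of continuous functions, so it is given by a probability measure
$\mu$ with $\int Tv\,d\mu=\int v\,d\mu$. The Poincar\'e inequality now bounds the
first term in~\eqref{poinc}. The second term is bounded by applying the estimate
for the limit to $|v-a|$.

Since $T(v\circ f)=v$, the measure $\mu$ is invariant. For continuous $u$ we have
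\[
\int_M(v-a)\,(u\circ f^k)\,d\mu=\int_M(T^kv-a)\,u\,d\mu\to0
\]
by~\eqref{contr} and~\eqref{poinc}, so $\mu$ is mixing. Since
$\int v\,d\mu\leq\|v\|_n+C\|\nabla v\|_n$ and points have capacity zero, $\mu$
has no atoms.

Let $U$ be an open set meeting the support of~$\mu$. Choose a smooth function
$v$ which is supported in $U$ and satisfies $\int v\,d\mu=1$. The functions
$1-T^kv$, $k\geq 1$, are equal to $1$ on $M\setminus O^+(U)$, and they tend to
$0$ in $W^{1,n}$. Thus $M\setminus O^+(U)$ has capacity zero.
\end{proof}

The next lemma is analogous to Przytycki's theorem~\cite{Przytycki} that
Lyapunov exponents on the Julia set of a rational function are non-negative.
H\"older exponents take the place of derivatives.

\begin{lemma}\label{index}
We have $\int\log i(x,f)\,d\mu(x)\leq\log K_I$.
\end{lemma}
\begin{proof}
Otherwise there is $K>K_I$ such that the function $\alpha$ of Lemma~\ref{holder}
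satisfies $\int\log\alpha\,d\mu>0$. By the ergodic theorem there are
$x\in J(f)$ and $c,\beta>0$ with
\[
A_k:=\prod_{j=0}^{k-1}\alpha(f^j(x))\geq c\,e^{\beta k}\quad\text{for } k\geq0.
\]
With $C$ and $r_0$ from Lemma~\ref{holder}, define
$t_{k+1}:=\alpha(f^k(x))\,t_k-\log C$. If $t_0$ is large, then
\[
t_k=A_k\Bigg(t_0-\log C\sum_{j=1}^k\frac1{A_j}\Bigg)
\geq\frac{c\,t_0}2\,e^{\beta k}\geq\log\frac1{r_0}
\]
for all~$k$. By induction, $f^k$ maps $U:=B(x,e^{-t_0})$ into
$B(f^k(x),e^{-t_k})$. The sum of the volumes of these balls tends to $0$ as
$t_0\to\infty$. So $M\setminus O^+(U)$ has positive volume for large~$t_0$,
contrary to $x\in J(f)$.
\end{proof}

Finally we need an exponential moment estimate, which we obtain by the usual
method of perturbing the transfer operator. Write
$S_ku:=\sum_{j=0}^{k-1}u\circ f^j$.

\begin{lemma}\label{moment}
Let $u$ be smooth with $\int u\,d\mu=0$. There is $C_1>0$ such that for each
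sufficiently small $\theta>0$ there is $C_\theta$ with
\[
\int_Me^{\theta S_ju}J_{f^j}\,dm\leq C_\theta\,d^je^{C_1\theta^2j}
\quad\text{for all } j\geq0.
\]
\end{lemma}
\begin{proof}
Put $v_0:=1$ and $v_{j+1}:=T(e^{\theta u}v_j)$. The integral to be estimated
equals $d^j\int v_j\,dm$. Let $a_j:=\int v_j\,d\mu$ and $b_j:=\|\nabla v_j\|_n$.
We have
\[
a_{j+1}=a_j\int_Me^{\theta u}\,d\mu+\int_M(e^{\theta u}-1)(v_j-a_j)\,d\mu.
\]
Together with~\eqref{contr}, \eqref{poinc} and the product rule this gives
\[
a_{j+1}\leq(1+C\theta^2)a_j+C\theta b_j
\quad\text{and}\quad
b_{j+1}\leq(\kappa+C\theta)b_j+C\theta a_j
\]
for $0<\theta\leq1$, where $C$ depends on $u$ but not on $\theta$ or~$j$.
Put $L:=2C/(1-\kappa)$ and $C_1:=C+LC$. If $C\theta\leq(1-\kappa)/2$, then
\[
a_{j+1}+L\theta b_{j+1}\leq(1+C_1\theta^2)(a_j+L\theta b_j).
\]
Hence $a_j+L\theta b_j\leq e^{C_1\theta^2j}$. By~\eqref{poinc},
$\int v_j\,dm$ is at most a constant multiple of $a_j+b_j$, and the lemma follows.
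\end{proof}

\section{Proof of Theorems~\ref{thm1}--\ref{thm3}}\label{proofs}
\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\eps\leq\eps_0$ and let $Y$ be $2\eps$-separated for~$\rho_k$. The balls
$D_k(a,\eps)$ with $a\in Y$ are disjoint. Theorem~\ref{key} with $s=0$ and $N=1$,
together with~\eqref{wint}, gives
\[
c\,\eps^n\card Y\leq(k+1)K_O^kd^k.
\]
This proves the upper bound. In particular, all entropies are finite.

For the lower bound we may assume that $d>K_I$. Let $v$ be a continuous function
with values in $[0,1]$ which is $1$ on $D_k(x,\eps/2)$ and $0$ outside
$D_k(x,\eps)$. By Lemma~\ref{mu} and~\eqref{mult},
\[
\mu(D_k(x,\eps/2))\leq\int_MT^kv\,d\mu\leq d^{-k}\prod_{j=0}^{k-1}I_\eps(f^j(x)).
\]
Now apply the ergodic theorem and Lemma~\ref{bk}, and let $\eps\to0$. By
dominated convergence we obtain the first inequality in~\eqref{hmu}. The second
one is Lemma~\ref{index}. As $h(f)\geq h_\mu(f)$, the theorem follows.
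\end{proof}

For $0\leq\sigma\leq1$ and a continuous function $u$ put
\[
P_\sigma(u):=\liminf_{k\to\infty}\frac1k\log
\int_Me^{S_ku}\,w_{k,\lfloor\sigma k\rfloor}\,dm.
\]

\begin{lemma}\label{pressure}
If $\nu$ is ergodic and $\nu(B_f)=0$, then
$h_\nu(f)+\int u\,d\nu\leq P_\sigma(u)$.
\end{lemma}
\begin{proof}
Let $\eta>0$. If $\eps\leq\eps_0$ is small, then $\int\log I_\eps\,d\nu<\eta$,
and $|u(x)-u(z)|<\eta$ for $\rho(x,z)<\eps$. Let $X_k$ be the set of all $x$ which
satisfy
\[
\nu(D_k(x,2\eps))\leq e^{-k(h_\nu(f)-\eta)},\qquad
\prod_{j=0}^{k-1}I_\eps(f^j(x))\leq e^{\eta k}
\]
and $S_ku(x)\geq k(\int u\,d\nu-\eta)$. By Lemma~\ref{bk} and the ergodic
theorem we can fix $\eps$ so small that, in addition, $\nu(X_k)\geq1/2$ for all
large~$k$.

Let $Y$ be a maximal subset of $X_k$ which is $2\eps$-separated for~$\rho_k$.
The balls $D_k(a,2\eps)$ with $a\in Y$ cover $X_k$, so
$\card Y\geq\frac12e^{k(h_\nu(f)-\eta)}$. The balls $D_k(a,\eps)$ are disjoint,
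and $S_ku\geq k(\int u\,d\nu-2\eta)$ on each of them. By~\eqref{mult},
Theorem~\ref{key} applies to them with $N\leq e^{\eta k}$. Summing over $Y$ we get
\[
P_\sigma(u)\geq h_\nu(f)+\int_Mu\,d\nu-(2n+2)\eta.
\]
Since $\eta$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By~\eqref{wint},
\[
P_\sigma(0)\leq\max\{\sigma\log K_I,\ \log d+(1-\sigma)\log K_O\}.
\]
If $d\geq K_I$, take $\sigma=1$. If $d<K_I$, take
$\sigma=\log(dK_O)/\log(K_IK_O)$, which makes the two terms equal. In both cases
\begin{equation}\label{P0}
P_\sigma(0)\leq\Lambda(f).
\end{equation}
Lemma~\ref{pressure} and the ergodic decomposition give the first assertion.
If $B_f$ is finite, then an ergodic measure charging it is carried by a periodic
orbit and has entropy zero. This gives the second assertion.
\end{proof}

Briend and Duval~\cite{BD} derived the uniqueness of the measure of maximal
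entropy for holomorphic maps from a localized form of Gromov's estimate. We
use Lemma~\ref{pressure} for the same purpose.

\begin{proof}[Proof of Theorem~\ref{thm3}]
In view of Lemma~\ref{mu} and the proof of Theorem~\ref{thm1}, only the last
assertion remains. Let $u$ be smooth with $\int u\,d\mu=0$. Let $\theta>0$ be so
small that Lemma~\ref{moment} applies and $K_Ie^{\theta\max|u|}\leq d$.
By~\eqref{wbound},
\[
\int_Me^{\theta S_ku}w_{k,k}\,dm
\leq\sum_{j=0}^kd^{k-j}\int_Me^{\theta S_ju}J_{f^j}\,dm
\leq(k+1)\,C_\theta\,d^ke^{C_1\theta^2k}.
\]
Thus
\begin{equation}\label{P1}
P_1(\theta u)\leq\log d+C_1\theta^2.
\end{equation}
Let $\nu$ be invariant with $\nu(B_f)=0$. By Lemma~\ref{pressure} and the ergodic
decomposition,
\[
h_\nu(f)+\theta\int_Mu\,d\nu\leq\log d+C_1\theta^2.
\]
If $h_\nu(f)\geq\log d$, then letting $\theta\to0$ gives $\int u\,d\nu\leq0$. The
same holds for~$-u$. As $u$ was arbitrary, we conclude that $\nu=\mu$.
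\end{proof}

\section{Proof of Theorem~\ref{thm4}}\label{example}
We start with the conformal trap construction of Iwaniec and Martin~\cite{IM},
arranged so that the Julia set lies on the $x_1$-axis~$A$. We then wind around
this axis.

Let $W$ be the winding map of degree $2$ in the $(x_1,x_2)$-plane and let $e_1$ be
the first unit vector. Then $W(\pm e_1)=e_1$ and $W(3e_1)=3e_1$, and $W$ is an
orientation preserving local diffeomorphism at these three points. Precomposing
$W$ with a diffeomorphism supported near them, we obtain a quasiregular map $W_1$
of degree $2$ with the following property for some $r\in(0,1/2)$. It maps each of
the balls $B_\pm:=\overline B(\pm e_1,r)$ onto $B_+$ by a translation, and it is
the identity on $B_0:=\overline B(3e_1,r)$. Balls are Euclidean in this section.
Since the degree is~$2$, we have $W_1^{-1}(B_+)=X_1:=B_+\cup B_-$.

Let $\varsigma$ be the reflection in the last coordinate, and put
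\[
\Phi(x):=3e_1+r^2\,\frac{\varsigma(x-e_1)}{|x-e_1|^2}
\quad\text{and}\quad g:=\Phi\circ W_1.
\]
The M\"obius transformation $\Phi$ preserves the orientation and the circle
$A\cup\{\infty\}$. The map $g$ sends the complement of $X_1$ into~$B_0$. On $B_0$
it is a contraction, with a fixed point $\xi\in A$. Each orbit has at most one
point outside $X_1\cup B_0$, and $g$ is conformal on these three balls. Hence
$K_I(g^p)\leq K_0:=K_I(W_1)$ for all~$p$.

The two branches of $g^{-1}$ on $B(0,2)$ are M\"obius transformations which
preserve $A\cup\{\infty\}$, take values in $B_\pm$ and have derivative of norm at
most~$r^2$. So $X_j:=g^{-(j-1)}(X_1)$ consists of $2^j$ disjoint balls centered
on~$A$. The intersection $X$ of these sets is a Cantor set in~$A$, on which $g$ is
conjugate to the full shift on two symbols.

Let $V$ be the winding map of degree $q$ in the $(x_2,x_3)$-plane, and put
$f:=g^p\circ V$. Then $\deg(f)=2^pq$ and $K_I(f)\leq K_0q$. The map $V$ fixes each
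point of $A$ and preserves the distance from it. Hence $V^{-1}(X_j)=X_j$, and so
$f^{-k}(X_1)=X_{1+pk}$. It follows that the $f$-orbit of every point outside $X$
leaves~$X_1$, then enters $B_0$ and converges to~$\xi$. Thus all invariant
measures of $f$ are carried by $X\cup\{\xi\}$. Since $f=g^p$ on~$X$, we obtain
$h(f)=p\log2$.\qed

\section{A question about measures on the branch set}\label{question}
Does $h_\nu(f)\leq\Lambda(f)$ also hold when $\nu(B_f)>0$? For such a measure the
number $N$ in Theorem~\ref{key} grows exponentially with~$s$, and our argument
does not give this bound. The answer is positive if $f$ has \emph{bounded length
distortion}, that is, if $1/L\leq\ell(Df)\leq|Df|\leq L$ a.e.\ for some
$L\geq1$. The maps of section~\ref{example} are of this kind. For these maps we
can moreover characterize $\mu$ among all invariant measures.

\begin{theorem}\label{bld}
If $f:M\to M$ is quasiregular and has bounded length distortion, then
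$h(f)\leq\Lambda(f)$. If in addition $\deg(f)>K_I(f)$, then every invariant
measure $\nu$ satisfies
\[
h_\nu(f)+\int_M\log i(x,f)\,d\nu(x)\leq\log\deg(f),
\]
with equality if and only if $\nu=\mu$.
\end{theorem}
\begin{proof}
We use the notation of Theorem~\ref{key} and its proof. By~\cite{MV}, $f$
changes the length of every path by a factor between $1/L$ and~$L$. Put
$r:=\eps L^{-k}/2$. For $y\in B(y_0,r)$, the $i(a,g)$ lifts from $a$ of the radial
geodesic from $y_0$ to $y$ stay in $D_k(a,\eps/2)$. Let $\phi$ be the function
$2-2\rho_k(a,\cdot)/\eps$, truncated to take values in $[0,1]$. Then
$g_*\phi\geq i(a,g)$ on $B(y_0,r)$ and $g_*\phi=0$ outside $B(y_0,\eps)$.
From~\eqref{ring} and~\eqref{grad} we obtain
\begin{equation}\label{bldkey}
\int_Dw_{k,s}\,dm\geq c\,\eps^n\,i(a,f^s)^nN^{1-n}\big(\log(2L^k)\big)^{1-n}.
\end{equation}

Let $\nu$ be ergodic and $\iota:=\int\log i(x,f)\,d\nu(x)$. We repeat the proof of
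Lemma~\ref{pressure} with $s=\lfloor\sigma k\rfloor$, choosing $\eps$ such that
$\int\log I_\eps\,d\nu<\iota+\eta$. The second condition in the definition of
$X_k$ is replaced by
\[
e^{s\iota-\eta k}\leq i(x,f^s)\leq\prod_{j=0}^{s-1}I_\eps(f^j(x))
\leq e^{s\iota+\eta k}.
\]
By the ergodic theorem we still have $\nu(X_k)\geq1/2$ for large~$k$.
Using~\eqref{bldkey} instead of Theorem~\ref{key} we find that
\[
h_\nu(f)+\sigma\iota+\int_Mu\,d\nu\leq P_\sigma(u).
\]
By the ergodic decomposition this holds for all invariant~$\nu$. Both
inequalities in the theorem now follow from~\eqref{P0}. In the case of equality,
\eqref{P1} yields $\nu=\mu$ as in the proof of Theorem~\ref{thm3}. Conversely,
equality holds for $\mu$ by~\eqref{hmu}.
\end{proof}

\end{document}
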